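\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\title{A short proof of the classification of regular dihedral Cayley maps with kernel of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\M{\mathcal{M}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\sym}{Sym}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs and Kwon determined the regular Cayley maps on the dihedral group $D_n$ whose power function has a kernel of order $4$. Their proof depends on a classification of arc-regular Cayley graphs on dihedral groups and on a computer census of regular maps. We give a short proof which needs neither. It uses only elementary group theory and the description of regular Cayley maps by skew-morphisms. The proof also produces one map on $D_4$ which has to be added to the original list.

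\medskip\noindent{\it Keywords:} regular Cayley map, skew-morphism, power function, dihedral group.

\medskip\noindent{\it MSC 2020:} 05C10, 05C25.
\end{abstract}

\section{Introduction}

Groups and graphs are assumed to be finite, and graphs also simple and connected. A \emph{map} $\M$ is a graph together with a permutation $R$ of its darts which cyclically permutes the darts leaving each vertex. If $T$ is the permutation reversing every dart, then the cycles of $RT$ are the \emph{faces} of $\M$, and the permutations of the darts commuting with $R$ and $T$ form the group $\aut(\M)$. The map is \emph{regular} if this group is transitive on the darts. All faces of a regular map have the same length.

Let $X=X^{-1}$ be a generating set of a group $H$ with $1\notin X$, and let $p$ be a cyclic permutation of $X$. The \emph{Cayley map} $\cm(H,X,p)$ has vertex set $H$ and darts $(g,gx)$, where $g\in H$ and $x\in X$, and $R$ sends $(g,gx)$ to $(g,gp(x))$. We write $\M_1\equiv\M_2$, and call two Cayley maps \emph{equivalent}, if a group isomorphism carries the cycle $p$ of one to that of the other. A regular Cayley map has a \emph{power function} $\pi$, defined in 2.1, whose \emph{kernel} is the subgroup $\kr(\pi)=\{g\in H:\pi(g)=1\}$.
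\medskip

Regular Cayley maps on cyclic groups were classified by Conder and Tucker \cite{CT14}. For dihedral groups, the first results concerned maps whose kernel has index at most $2$ \cite{KKF06,WF05}. Kov\'acs and Kwon \cite{KK16} showed that the kernel has order at least $4$ unless the map is the octahedron, and determined the maps attaining this bound. They later classified the reflexible regular Cayley maps on dihedral groups \cite{KK17}, and finally all of them \cite{KK21}.

The proof in \cite{KK16} starts from a theorem of Kov\'acs, Maru\v si\v c and Muzychuk \cite[Theorem~2.8]{KMM13}, which classifies the arc-regular actions on dihedral Cayley graphs in which the cyclic subgroup of index $2$ is core-free. The maps belonging to these actions are found by a coset construction. Two inductions and a case analysis follow, and the initial cases, up to $n=16$, are taken from Conder's census \cite{C09}. Apart from extracting the result from the much stronger theorem of \cite{KK21}, we know of no other proof.

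In this paper we give a direct proof. It rests on two observations about involutions. Counting the fixed points of a reflection settles kernels of order $2$ (Theorem~\ref{two}). The fact that two involutions invert their product settles kernels of order $4$ when the centre of the dihedral group is not central in $\aut(\M)$ (Lemma~\ref{noncentral}). The two infinite families then come out of a single computation, and one induction finishes the proof. The only result we quote is Theorem~\ref{JS}.

Some ingredients are borrowed. The plan of factoring out the central involution, the action on $\Z_k$ described in 2.1, and Lemma~\ref{inv}(3) occur in \cite{KK16}. Comparing face lengths, and comparing the number of values of $\pi$ for a map and its quotient, are devices used in \cite{KK17}. The treatment of skew-morphisms through group factorizations is developed in \cite{CJT16}.
\medskip

Throughout, $D_n=\langle a,b\mid a^n=b^2=(ab)^2=1\rangle$ with $n\ge2$. The elements outside $\langle a\rangle$ are called \emph{reflections}.

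\begin{thm}\label{main}
A Cayley map $\M$ on $D_n$ is regular with $|\kr(\pi)|=4$ if and only if it is described by one of the following mutually exclusive cases:
\begin{enumerate}[(1)]
\item $n=2$, and $\M\equiv\cm(D_2,\{a,b\},(a,b))$ or $\cm(D_2,\{a,b,ab\},(a,b,ab))$.
\item $n=4$, and $\M\equiv\cm(D_4,\{a,a^{-1},b\},(a,b,a^{-1}))$.
\item $n=6$, and $\M\equiv\cm(D_6,\{a,a^{-1},ab,a^{-1}b\},(a,a^{-1},ab,a^{-1}b))$.
\item $n=2m\ge4$, and $\M\equiv\cm(D_n,a\langle a^2\rangle\cup b\langle a^2\rangle,p)$ with
$$p=(b,a,a^2b,a^3,a^4b,\ldots,a^{n-2}b,a^{n-1}).$$
\item $n=2m$, $8\mid n$, and $\M\equiv\cm(D_n,a\langle a^2\rangle\cup b\langle a^2\rangle,p)$ with
$$p=(b,a,a^{m+2}b,a^3,a^4b,\ldots,a^{m-2}b,a^{n-1}).$$
\end{enumerate}
\end{thm}

\begin{rem}
In the arXiv version of \cite{KK16}, whose numbering we follow, case (4) requires $n\ge6$. The value $n=4$ must be allowed. By Lemma~\ref{exist}, the map on $D_4$ with $p=(b,a,a^2b,a^3)$ is regular and has a kernel of order $4$. It has valency $4$, so it is not the map in (2). For every other $n$ the two lists agree.
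\end{rem}

\section{Preliminaries}

This section fixes the notation and records the identities on which the proof is based.

\paragraph{2.1 Skew-morphisms.}
A \emph{skew-morphism} of a group $H$ is a permutation $\psi$ of $H$ such that $\psi(1)=1$ and $\psi(gh)=\psi(g)\psi^{\pi(g)}(h)$ for all $g,h\in H$. Here $\pi$, the \emph{power function}, takes its values in the integers modulo the order of $\psi$. The following theorem is due to Jajcay and \v Sir\'a\v n \cite{JS02}.

\begin{thm}\label{JS}
The map $\M=\cm(H,X,p)$ is regular precisely when $p$ extends to a skew-morphism $\psi$ of $H$. In that case $\psi$ is unique and has order $|X|$. Moreover, $\aut(\M)$, acting on the vertices, is the product of the group of left multiplications of $H$ and the stabilizer $\langle\psi\rangle$ of the vertex $1$.
\end{thm}

Unless stated otherwise, $\M=\cm(D,X,p)$ is a regular Cayley map on $D=D_n$ with skew-morphism $\psi$ and power function $\pi$. We put
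$$C=\langle a\rangle,\quad k=|X|,\quad K=\kr(\pi),\quad \Pi=\pi(D),\quad G=\aut(\M).$$
We identify each $g\in D$ with left multiplication by $g$, and write $y$ for $\psi$ when it is regarded as an element of $G$. Thus $G=DY$ and $D\cap Y=1$, where $Y=\langle y\rangle$. For $i\in\Z_k$ and $g\in D$ there is a unique $i*g\in\Z_k$ such that
\begin{equation}\label{act}
y^ig=\psi^i(g)\,y^{i*g},\quad\text{that is,}\quad
\psi^i(gh)=\psi^i(g)\,\psi^{i*g}(h)\ \text{ for all }h\in D.
\end{equation}
This defines a right action of $D$ on $\Z_k$, whose elements we call \emph{points}. The following consequences of \eqref{act} will be used without reference.
\begin{itemize}
\item The point $0$ is fixed by $D$. As $\pi(g)=1*g$, the point $1$ has orbit $\Pi$ and stabilizer $K=D\cap y^{-1}Dy$. Hence $|\Pi|=2n/|K|$, and $\pi(g)=\pi(h)$ if and only if $gh^{-1}\in K$.
\item If $g$ fixes the point $i$, then $\psi^i(g)=y^igy^{-i}$ and $\psi^i(gh)=\psi^i(g)\psi^i(h)$ for all $h\in D$.
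\item We have $\psi^i(g)=g$ if and only if $g^{-1}y^ig\in Y$, that is, if and only if $g$ normalizes $\langle y^i\rangle$. So the elements fixed by $\psi^i$ form a subgroup of $D$.
\item The mirror image $\cm(D,X,p^{-1})$ is regular, with skew-morphism $\psi^{-1}$ and kernel $yKy^{-1}$.
\end{itemize}

\paragraph{2.2 The distribution of inverses.}
Write $p=(x_0,x_1,\ldots,x_{k-1})$ with indices in $\Z_k$, and define $\kappa$ by $x_i^{-1}=x_{\kappa(i)}$. Part (1) below is a form of the formula for $\pi$ in \cite{JS02}.

\begin{lem}\label{inv}
The following hold:
\begin{enumerate}[(1)]
\item $j*x_i=\kappa(i+j)-\kappa(i)$. In particular, $\pi(x_i)=\kappa(i+1)-\kappa(i)$.
\item An involution $x\in X$ fixes the point $j$ if and only if $\psi^j(x)$ is an involution. In particular, $K=D$ if $X$ consists of involutions.
\item If $x_i$ and $\psi(x_{i+1}^{-1})$ are involutions, then $\pi(x_i)=\pi(x_{i+1}^{-1})$, and so $x_ix_{i+1}\in K$.
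\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $1=\psi^j(x_ix_{\kappa(i)})=x_{i+j}\,x_{\kappa(i)+j*x_i}$, and (2) is the case $\kappa(i)=i$. For (3), put $l=\kappa(i+1)$. Then $\kappa$ fixes $i$ and $l+1$, so $\pi(x_i)=l-i=(l+1)-(i+1)=\pi(x_l)$.
\end{proof}

\paragraph{2.3 Quotients.}
Let $N$ be a proper subgroup of $C$ which is normal in $G$, and use bars for images in $\bar D=D/N$. Then $N\le K$ and $\psi(Ng)=N\psi(g)$, so $\psi$ induces a skew-morphism $\bar\psi$ of $\bar D$. The set $\bar X$ is an inverse-closed orbit of $\bar\psi$ which generates $\bar D$. By Theorem~\ref{JS} it defines a regular Cayley map $\bar\M=\cm(\bar D,\bar X,\bar p)$. If $\bar k=|\bar X|$, then the power function of $\bar\M$ is given by $\bar\pi(\bar g)\equiv\pi(g)\pmod{\bar k}$.

For $n=2m\ge4$, let $z=a^m$ be the central involution of $D$. A subgroup of $D$ of order $4$ meets $C$ in a subgroup of even order, and therefore contains $z$. So if $|K|=4$, then $\psi(z)=yzy^{-1}$, and $z$ is central in $G$ exactly when $\psi(z)=z$.

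\begin{lem}\label{quo}
Let $n=2m\ge4$, $|K|=4$, $\psi(z)=z$ and $N=\langle z\rangle$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $k=\bar k$ and $|\kr(\bar\pi)|=2$.
\item $k=2\bar k$, $|\kr(\bar\pi)|\in\{2,4\}$, and
\begin{equation}\label{parity}
\psi^{\bar k}(g)=gz^{\ell}\quad\text{whenever $\bar g$ is a product of $\ell$ elements of $\bar X$.}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $k=\bar k$, then $\bar\pi$ takes $|\Pi|=m$ values, and (1) holds. Otherwise $x_{i+\bar k}=x_iz$ for all $i$, and $k=2\bar k$. Then $\bar\pi$ takes at least $m/2$ values, so $\kr(\bar\pi)$ has order at most $4$. This order is even because $\kr(\bar\pi)$ contains $K/N$. Taking inverses in $x_{i+\bar k}=x_iz$ gives $\kappa(i+\bar k)=\kappa(i)+\bar k$. By Lemma~\ref{inv}(1), the point $\bar k$ is fixed by $\langle X\rangle=D$. Hence $\psi^{\bar k}$ is an automorphism of $D$. It fixes $z$ and multiplies each element of $X$ by $z$, which gives \eqref{parity}.
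\end{proof}

\section{Regular Cayley maps with kernel of order $\mathbf{2}$}

Lemma~\ref{quo} leads to maps with a kernel of order $2$, so we determine these first.

\begin{thm}\label{two}
If $|K|=2$, then $n=3$ and $p=(u,u^{-1},r,s)$, where $u$ has order $3$ and $r,s$ are reflections.
\end{thm}

\begin{proof}
By Lemma~\ref{inv}(2), $n\ge3$. Let $K=\langle c\rangle$, $e=\gcd(n,2)$ and $B=\Z_k\setminus\Pi$, and let $S$ be the set of reflections in $X$. Then $|\Pi|=n$, $0\in B$ and $S\ne\emptyset$. The group $D$ has $n-e$ elements of order greater than $2$, and the centralizer of a reflection has order $2e$.

By Lemma~\ref{inv}(2), the number of points moved by an involution $x\in X$ equals the number of elements of order greater than $2$ in $X$. This is at most $n-e$. So $x$ fixes a point of $\Pi$, and is conjugate to $c$ in $D$. Since $S\neq\emptyset$, all involutions of $X$ therefore lie in one class of reflections. Each of them fixes exactly $|C_D(c)|/2=e$ points of $\Pi$, and so already moves $n-e$ points of $\Pi$. It follows that $X$ contains all elements of order greater than $2$, and that $S$ fixes $B$ pointwise. In particular,
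$$|S|=k-(n-e)=|B|+e\ge2.$$

By Lemma~\ref{inv}(2) again, $\psi^j(S)=S$ if and only if every element of $S$ fixes $j$. This holds for $j\in B$. It fails for $j\in\Pi$, since then the stabilizer of $j$ contains only one involution. Thus $B$ is a subgroup of $\Z_k$, and it acts semiregularly on $S$ through the powers of $\psi$. So $|B|$ divides $|S|=|B|+e$, and hence divides $e$.

Next we count the reflections outside $X$. As $k=n+|B|>n$, the only $\psi$-orbit of length $k$ is $X$. So each reflection outside $X$ lies, for some prime $q\mid k$, in the subgroup $H_q$ of elements fixed by $\psi^{k/q}$. Consider a subgroup $H_q$ containing a reflection. It is disjoint from $X$, so $|H_q|\in\{2,2e\}$, and half of its elements are reflections. Since $\psi^{k/q}$ has order $q$,
\begin{equation}\label{cong}
|H_q|\equiv 2n\equiv-2|B|\pmod q.
\end{equation}

Suppose that $n$ is even. If $|B|=1$, then $k$ is odd and \eqref{cong} forces $q=3$. If $|B|=2$, then either $q=2$, or $q=3$ and $|H_3|=2$. In both cases at most $|B|+1$ reflections lie outside $X$. But a whole class of reflections lies outside $X$, and its size is $n/2\ge|S|=|B|+2$, a contradiction.

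So $n$ is odd, $B=\{0\}$ and $|S|=2$. Now \eqref{cong} forces $q=2$, so at most one reflection lies outside $X$. Hence $n=3$ and $k=4$. Finally, $\psi^2(S)\ne S$ because $2\notin B$, so the two reflections are consecutive in $p$.
\end{proof}

\section{Regular Cayley maps with kernel of order $\mathbf{4}$}

In this section $n=2m\ge4$ and $A=\langle a^2\rangle$. The conjugacy class of a reflection $r$ in $D$ is $rA$. We call $\M$ \emph{alternating} if, for some reflection $r$, the entries of $p$ lie alternately in $rA$ and in $aA$.

\begin{lem}\label{noncentral}
If $|K|=4$ and $\psi(z)\ne z$, then $\M$ is alternating or is as in case (2) of Theorem~\ref{main}.
\end{lem}

\begin{proof}
Both $K$ and $\psi(K)=yKy^{-1}$ contain $z$. So $c=\psi^{-1}(z)=y^{-1}zy$ and $d=\psi(z)=yzy^{-1}$ are reflections, and $K=\{1,z,c,cz\}$. Let $Z$ be the conjugacy class of $z$ in $G$. It contains $cA$ and $d$. Since $G=YD$ and $D$ centralizes $z$, the group $Y$ is transitive on $Z$ by conjugation. We claim that
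\begin{equation}\label{key}
\psi(g)\in C\quad\text{for every reflection }g\in Z\cap D\text{ other than }cz.
\end{equation}
Let $g\in Z\cap D$, suppose that $g$ and $g'=\psi(g)$ are reflections, and put $h=y^{\pi(g)-1}$. Then $ygy^{-1}=g'h$. The involutions $g'$ and $g'h$ both invert their product $h$. As $g'h$ is conjugate to $z$ by a power of $y$, also $z$ inverts $h$. Hence the involution $zg'$ commutes with $h$, and
$$y(cg)^2y^{-1}=(zg'h)^2=h^2.$$
Thus $(cg)^2=h^2\in D\cap Y=1$, and $g\in\{c,cz\}$. Since $\psi(c)=z$ is not a reflection, $g=cz$. This proves \eqref{key}.

For any $g\in D$, one of $\psi(g)$ and $\psi(zg)=d\psi(g)$ is a reflection. So \eqref{key} gives:
\begin{equation}\label{pair}
\text{if the reflections $g$ and $zg$ both lie in $Z$, then $g\in K$.}
\end{equation}

Let $m$ be even. Then $z\in A$, so by \eqref{pair} every reflection in $Z$ lies in $K$. From $cA\subseteq K$ we get $n=4$, and from $d\in K$ we get $\psi(K)=K$. Hence $K$ is normal in $G$ and $Z=K\setminus\{1\}$, so $3=|Z|$ divides $k$. The $\psi$-orbit $X$ generates $D$, so it lies in $D\setminus K$, which consists of $a$, $a^{-1}$ and two reflections. Therefore $k=3$, and $X=X^{-1}$ consists of $a$, $a^{-1}$ and one reflection. This is case (2).

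Let $m$ be odd. Then $zA=aA$, and the two classes of reflections are $cA$ and $czA$. As $m\ge3$, \eqref{pair} shows that $czA$ is disjoint from $Z$, so $d\in cA$. By \eqref{key}, $z\psi(A)=\psi(cA)\subseteq C$, whence $\psi(A)\subseteq C$. The same argument for the mirror image gives $\psi^{-1}(A)\subseteq C$. So $\psi^{-1}(zA)=c\psi^{-1}(A)$ consists of reflections, and $\psi(A)$ does not meet $zA$. Therefore $\psi(A)=A$, and
$$\psi(cA)=zA,\qquad\psi(zA)=dA=cA,\qquad\psi(czA)=czA.$$
The orbit $X$ is not contained in the proper subgroup $A\cup czA$. Hence $\M$ is alternating.
\end{proof}

The cycles in cases (4) and (5) of Theorem~\ref{main} have the common form
\begin{equation}\label{family}
x_{2i}=v^ib,\qquad x_{2i+1}=a^{2i+1},\qquad v=a^2\zeta,
\end{equation}
where $\zeta=1$ in case (4) and $\zeta=z$ in case (5). Note that $a^2z$ generates $A$ if and only if $m$ is even and $\gcd(1+m/2,m)=1$, that is, if and only if $8\mid n$.

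\begin{lem}\label{alt}
If $|K|=4$ and $\M$ is alternating, then $\M$ is as in case (4) or (5) of Theorem~\ref{main}.
\end{lem}

\begin{proof}
We may assume that $x_i\in bA$ for even $i$ and $x_i\in aA$ for odd $i$. Then $\kappa$ fixes the even points and permutes the odd ones. By Lemma~\ref{inv}(1), the action of $D$ on $\Z_k$ preserves parity, so $m=|\Pi|\le k/2$. Hence $k=n$ and $X=aA\cup bA$. By Lemma~\ref{inv}(2), the group $\langle bA\rangle=\langle A,b\rangle$ fixes the point $2$, and so
\begin{equation}\label{square}
\psi^2(gh)=\psi^2(g)\psi^2(h)\quad\text{for all }g\in\langle A,b\rangle,\ h\in D.
\end{equation}

We first determine $\kappa$. Since $A$ fixes $2$, the point $t=2*x_j=\kappa(j+2)-\kappa(j)$ is the same for all odd $j$. Thus
$$\kappa(2i+1)=\kappa(1)+ti\quad\text{and}\quad\pi(x_{2i})=\kappa(1)+(t-2)i.$$
So $\pi(bA)$ is a coset of a subgroup of $2\Z_n$, and consists of odd residues. By Lemma~\ref{inv}(3) it equals $\pi(X)$, which has at least $|X|/|K|=n/4$ elements. Hence either it contains all odd residues, or $4\mid n$ and it is one residue class modulo $4$. In the latter case $X$ is a union of right cosets of $K$. As $1\notin X$, we then have $1\notin\pi(X)$, so the class is that of $-1$. In both cases $-1\in\pi(bA)$.

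After shifting the indices by an even number and renaming $b$, we have $x_0=b$ and $\pi(b)=-1$. Then $\kappa$ interchanges $1$ and $-1$, so $t=\kappa(1)-\kappa(-1)=-2$. Therefore $\kappa(j)=-j$ for all odd $j$. In particular, $\pi(x_2)=-5$.

Now we determine $p$. Write $x_1=u$ and $x_2=vb$ with $v\in A$, so that $x_{-1}=u^{-1}$. By Lemma~\ref{inv}(3), the reflections $x_0x_1=bu$ and $x_2x_3$ lie in $K$. Both lie in $baA$, so
$$x_2x_3=\zeta bu\quad\text{for some }\zeta\in\langle z\rangle\cap A,
\qquad\text{and hence}\qquad x_3=\zeta vu.$$
Since $\psi(\zeta)u=\psi(\zeta b)\in aA$, the conjugate $\psi(\zeta)$ of $\zeta$ lies in $C$, and so equals $\zeta$. Applying $\psi$ to $x_2x_3=\zeta bu$, and using $\pi(x_2)=-5$ and $\pi(b)=-1$, we obtain $x_3x_{-2}=\zeta ub$. Thus $x_{-2}=v^{-1}b$, and by \eqref{square},
$$\psi^2(v)=\psi^2(x_0x_{-2})=x_2x_0=v.$$
It follows from \eqref{square} that $x_{2i}=v^ib$ for all $i$. These elements fill $bA$, so $v$ generates $A$ and $\psi^2$ fixes $A$ pointwise. Then $\psi^2(hu^{-1})=hu$ for all $h\in A$, so $\psi^2$ acts on $aA$ as multiplication by $u^2$. Hence $x_j=u^j$ for odd $j$. These elements fill $aA$, so $u$ generates $C$, and we may take $a=u$. Finally, $x_3=\zeta vu$ gives $v=a^2\zeta$. Thus $p$ has the form \eqref{family} with $\langle v\rangle=A$.
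\end{proof}

The next lemma is needed only for the ``if'' part of Theorem~\ref{main}. Its skew-morphisms are those of \cite[Lemmas~4.4 and~4.5]{KK16}, written in a uniform way.

\begin{lem}\label{exist}
The maps in cases (4) and (5) of Theorem~\ref{main} are regular and have kernels of order $4$.
\end{lem}

\begin{proof}
Use the notation \eqref{family}. Let $\theta$ be the automorphism of $A$ with $\theta(a^2)=v^{-1}$. It fixes $\zeta$, so $\theta(v)=a^{-2}$ and $\theta^2=1$. Define a permutation $\psi$ of $D$ by
$$\psi(h)=\theta(h),\quad\psi(bh)=a\theta(h),\quad\psi(a^{-1}h)=b\theta(h),\quad\psi(bah)=ab\theta(h)$$
for $h\in A$. It extends $p$. As before, write $y$ for $\psi$ as an element of $\sym(D)$, and let $Y=\langle y\rangle$.

The identity $\psi(b\psi(g))=ag$ holds for $g=1,b,a^{-1},ba$. As $\psi(gh)=\psi(g)\theta(h)$ for $h\in A$, it holds for all $g$. Next, $\psi^2(g)=\mu(g)g$, where $\mu$ takes the values $1,a^2,v,\zeta$ on the cosets $A,aA,bA,baA$, respectively. These values satisfy $\mu(bg)=v\mu(g)^{-1}$ and $\mu(ag)=a^2\mu(g)^{-1}$. Thus in $\sym(D)$ we have
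$$yby=a,\qquad y^{2i}b=v^ib\,y^{2i},\qquad y^{2i}a=a^{2i+1}y^{-2i},$$
and consequently $y^{2i+1}b=y^{2i}ay^{-1}=a^{2i+1}y^{-2i-1}$. So $DY$ is closed under right multiplication by $y$ and $b$, and is therefore the group $\langle y,b\rangle$. In particular $yg\in DY$ for every $g\in D$, which says that $\psi$ is a skew-morphism. For odd $j$ the relations give $j*b=-j$ and $j*a=j+2$. Hence $\Pi$ consists of the $m$ odd residues modulo $n$, and $|K|=4$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\M$ be regular with $|K|=4$. Then $n=2m$ is even, and we use induction on $n$. If $n=2$, then (1) holds, because $\aut(D_2)$ permutes the three involutions arbitrarily. Let $n\ge4$. By Lemmas~\ref{noncentral} and~\ref{alt}, we may assume that $\psi(z)=z$ and that $\M$ is not alternating. We show that (3) holds by considering the two cases of Lemma~\ref{quo}.
\medskip

\noindent{\bf Case 1.} $k=\bar k$.
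\medskip

Theorem~\ref{two}, applied to $\bar\M$, shows that $n=6$ and $p=(u,u^{-1},r,s)$, where $r,s$ are reflections and the order $o(u)$ of $u$ is $3$ or $6$. Along a face, a dart labelled $x$ is followed by one labelled $p(x^{-1})$. So one face has labels $u^{-1},u^{-1},\ldots$, and another has labels $u,r,s,u,r,s,\ldots$ Comparing their lengths gives $o(u)=3\,o(urs)$.

If $o(u)=3$, then $urs=1$ and $X$ generates a group of order $6$, which is impossible. Hence $o(u)=6$ and $urs=u^3$. Taking $a=u$ and $b=u^{-1}r$, we get $r=ab$ and $s=ra^2=a^{-1}b$. This is (3).
\medskip

\noindent{\bf Case 2.} $k=2\bar k$.
\medskip

Now $\bar\M$ is as in Theorem~\ref{two} or, by induction, as in one of (1)--(5). Each possibility leads to a contradiction.
\medskip

\noindent{\bf Subcase 2.1.} $\bar\M$ is as in Theorem~\ref{two}, or is the map of valency $3$ in (1). Then $\bar1$ is a product of three elements of $\bar X$, and \eqref{parity} gives $\psi^{\bar k}(1)=z$, which is absurd.
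\medskip

\noindent{\bf Subcase 2.2.} $\bar\M$ is as in (4) or (5), or is the map of valency $2$ in (1). Then $m$ is even, so $z\in A$. By Lemma~\ref{inv}(2), $X$ does not consist of reflections only. So in each of these maps the entries of $\bar p$ lie alternately in $\bar r\bar A$ and $\bar a\bar A$ for some reflection $r$. Hence $\M$ is alternating, contrary to our assumption.
\medskip

\noindent{\bf Subcase 2.3.} $\bar\M$ is as in (2). Then $n=8$ and $\bar p=(\bar u,\bar r,\bar u^{-1})$, where $u$ generates $C$ and $r$ is a reflection. Put $g=u^2$. By Lemma~\ref{inv}(1), $\bar\pi(\bar u)=-1$. So $\bar\psi(\bar g)=\bar r\bar u^{-1}$, and $\psi(g)$ is a reflection. The central involution $\bar g$ of $\bar D$ lies in $\kr(\bar\pi)$, so $\pi(g)\equiv1\pmod3$. Also $\psi^3(g)=g$ by \eqref{parity}. This gives the contradiction
$$z=\psi(g^2)=\psi(g)\psi^{\pi(g)}(g)=\psi(g)^2=1.$$

\noindent{\bf Subcase 2.4.} $\bar\M$ is as in (3). Choose $u\in X$ with $\bar u$ of order $6$, and put $g=u^3$. By Lemma~\ref{noncentral}, $\bar\psi$ fixes the central involution $\bar g$. So $\psi$ permutes $\{g,gz\}$ and $\psi^4(g)=g$, whereas \eqref{parity} gives $\psi^4(g)=gz$.
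\medskip

Thus one of (1)--(5) holds. The value of $n$ and the valency separate all cases except (4) and (5). These two are inequivalent, because $x_{i+2}x_i^{-1}$ is independent of $i$ in (4) but not in (5).

It remains to see that all the listed maps occur. In (1), $p$ extends to an automorphism of $D_2$. Cases (4) and (5) are Lemma~\ref{exist}. For (2) and (3), take respectively
$$\begin{array}{llll}
G=S_4, & D=\langle(1324),(12)\rangle, & y=(234), & b=(12);\\[2pt]
G=S_4\times\langle(56)\rangle, & D=S_3\times\langle(56)\rangle, & y=(1234), & b=(12)(56).
\end{array}$$
With $Y=\langle y\rangle$, both examples satisfy $G=DY=\langle y,b\rangle$ and $D\cap Y=Y\cap bYb=1$. The rule $yg\in\psi(g)Y$ defines a skew-morphism $\psi$ of $D$. Its orbit $X=D\cap YbY$ is inverse-closed and has $|Y|$ elements. It generates $D$, since $\langle X\rangle Y$ is a subgroup containing $y$ and $b$. The kernel $D\cap y^{-1}Dy$ has order $4$. We obtain regular maps of valency $3$ on $D_4$ and of valency $4$ on $D_6$. By the first part of the proof, they are the maps in (2) and (3). \hfill$\square$
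\bigskip

The general bound on the kernel, \cite[Theorem~4.3]{KK16}, was not used above. It now follows by the reduction to a quotient employed in that paper.

\begin{cor}
For every regular Cayley map $\M$ on $D_n$, the kernel $K$ contains a reflection. Moreover, $|K|\ge4$ unless $\M$ is the octahedron on the sphere.
\end{cor}

\begin{proof}
We show by induction on $n$ that $X$ contains a reflection $x$ such that $\psi(x)$ or $\psi(\psi(x)^{-1})$ is a reflection. This is clear for $n=2$. Note that $K\ne1$, because $|\Pi|\le k<2n$. Let $N=K\cap C$. If $|N|\le2$, then $|K|\in\{2,4\}$, and $x$ can be read off from Theorems~\ref{main} and~\ref{two}. If $|N|>2$, then $yNy^{-1}$ is a cyclic subgroup of $D$ of order $|N|$, so it equals $N$, and $N$ is normal in $G$. Then either $N=C$ and $X$ consists of reflections, or $x$ is obtained by lifting from the quotient by $N$.

If $\psi(x)$ is a reflection, then $x\in K$ by Lemma~\ref{inv}(2). Otherwise the reflection $x\psi(x)$ lies in $K$ by Lemma~\ref{inv}(3). In particular $|K|$ is even. If $|K|=2$, then by Theorem~\ref{two} the graph is $K_{2,2,2}$ and the face labelled by $u^{-1}$ is a triangle. So there are $6$ vertices, $12$ edges and $8$ faces, and $\M$ is the octahedron on the sphere.
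\end{proof}

\end{document}
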